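\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bt}{\mathsf B}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
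\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The 1D cubic Klein-Gordon equation with a non-localized coefficient]{The 1D cubic Klein-Gordon equation with a non-localized coefficient: sharp decay, logarithmic damping, and the optimal weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small solutions of $(\partial_t^2-\partial_x^2+1)u=\beta(x)u^3$ are shown to decay at the free rate $t^{-1/2}$ for every bounded coefficient with $\int|x||\beta'|^2\,\mathrm dx<\infty$. The coefficient may have different limits at $\pm\infty$, or no limits, and no symmetry is assumed. The weight $|x|$ is optimal: the decay estimate fails if it is replaced by any weight that is $o(|x|)$. We determine the asymptotics, and we show that different limits produce an additional decay $(\log t)^{-1/4}$ in the region $|x|\lesssim\sqrt t$, with an explicit constant that does not depend on the data.
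\end{abstract}

\maketitle

\section{Introduction}

This paper concerns small real-valued solutions of
\begin{equation}\label{eq:kg}
\left\{\begin{aligned}
(\partial_t^2-\partial_x^2+1)u&=\beta(x)u^3\quad\text{on }[1,\infty)\times\R,\\
(u,\partial_tu)|_{t=1}&=(f,g),
\end{aligned}\right.
\end{equation}
where $\beta$ is a bounded real function. Such solutions are global because the energy is conserved. We ask what must be assumed about $\beta$ at infinity for them to decay like free waves.

\medskip

Variable coefficients appear when a scalar field equation is expanded around a kink. They then interpolate between the values belonging to two vacua, and these values need not agree. Equation \eqref{eq:kg} is the simplest model in which the effect of such a mismatch on a long-range nonlinearity can be studied.

\medskip

For constant $\beta$, decay at the rate $t^{-1/2}$ and a logarithmic phase correction go back to Delort \cite{Del01}, see also \cite{LS05,HN08}. Variable cubic coefficients were first treated by Lindblad-Soffer \cite{LS15} and Sterbenz \cite{St16}. Lindblad-L\"uhrmann-Soffer \cite[Theorem 1.1]{LLS19} proved the sharp decay estimate for $\beta=\beta_0+\beta_1$, with $\beta_0$ constant and $\beta_1$ Schwartz, and for $\jap x^2(f,g)$ small in $H^4\times H^3$. In \cite[Theorem 1.2]{LLS20} they relaxed these hypotheses to $\jap x^3\beta_1\in H^1$ and to $\jap x(f,g)$ small in $H^2\times H^1$, and they added a non-resonant quadratic term. For Schr\"odinger equations, constant plus localized coefficients are covered by Chen-Pusateri \cite{CP22}, Chen-Murphy \cite{CM23}, and Xie \cite{Xie26}. In all of these results the coefficient tends to the same constant at both ends.

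Germain-Pusateri \cite{GP20} allow a quadratic coefficient with two different limits. They assume that the distorted Fourier transform of the solution vanishes at frequency zero, which in the absence of a potential amounts to a parity condition. A related mismatch between the two half-lines is caused by a general non-generic potential, for which Polneau \cite{Pol26} recently obtained almost global bounds in the Schr\"odinger case. We are not aware of a global decay estimate for \eqref{eq:kg} with general small data even for $\beta(x)=\tanh x$.

\medskip

Our main result removes the requirement that $\beta$ converge.

\begin{theorem}\label{thm:main}
Let $\beta\in L^\infty(\R)\cap H^1_{loc}(\R)$ satisfy
\begin{equation}\label{eq:hyp}
\int_\R|x|\,|\beta'(x)|^2\ud x<\infty .
\end{equation}
There is $\eps_0>0$ such that, if
\begin{equation}\label{eq:data}
\eps:=\|\jap xf\|_{H^2}+\|\jap xg\|_{H^1}\le\eps_0,
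\end{equation}
then the solution of \eqref{eq:kg} obeys
\begin{equation}\label{eq:decay}
\|u(t)\|_{L^\infty}\lesssim\eps\,t^{-1/2},\qquad t\ge1 .
\end{equation}
\end{theorem}

Condition \eqref{eq:hyp} is invariant under dilations. It holds for the cubic coefficients of \cite{LLS19,LLS20}, and also for $\tanh x$, $1/\log(2+x^2)$, and $\sin\log\log(3+x^2)$. The weight in it cannot be lowered at all.

\begin{theorem}\label{thm:opt}
Let $\varpi\ge0$ be measurable and locally bounded, with $\varpi(x)=o(|x|)$ as $|x|\to\infty$. There exist $c>0$ and an even $\beta\in C^\infty(\R)$ satisfying
\[
\lim_{|x|\to\infty}\beta(x)=0,\qquad|\partial_x^k\beta|\lesssim_k\jap x^{-k}\quad(k\ge0),\qquad\int_\R\varpi|\beta'|^2\ud x<\infty,
\]
with the following property. If $f,g\in C_c^\infty(\R)$ and $\int(f+ig)\ne0$, then for all sufficiently small $\eps>0$ the solution with data $(\eps f,\eps g)$ satisfies
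\[
\sup_{t\ge1}t^{1/2}\|u(t)\|_{L^\infty}\ge c .
\]
\end{theorem}

\begin{remark}\label{rem:log}
For bounded $\beta$ with $|\beta'(x)|\lesssim\jap x^{-1}\log^{-\gamma}(2+|x|)$, Theorem~\ref{thm:main} gives \eqref{eq:decay} if $\gamma>\frac12$. The construction in Section~\ref{sec:opt} shows that \eqref{eq:decay} can fail for $\gamma=\frac12$. We do not decide whether the supremum in Theorem~\ref{thm:opt} is infinite. We also do not revisit the faster decay outside the light cone that \cite{LLS19} obtains for smoother and more localized data.
\end{remark}

Away from the region $|x|\lesssim\sqrt t$ the solution exhibits modified scattering. The phase correction records the values of $\beta$ along the ray.

\begin{corollary}\label{cor:asym}
In the setting of Theorem~\ref{thm:main} there are $\nu>0$ and a function $\mathfrak a$ on $(-1,1)$ with $|\mathfrak a|\lesssim\eps$ such that, for $0<|x|<t$, $s=x/t$, and $\rho=\sqrt{t^2-x^2}$,
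\[
u(t,x)=\frac1{\sqrt t}\Re\Big[\mathfrak a(s)\exp\Big(-i\rho+\frac{3i}8\sqrt{1-s^2}\,|\mathfrak a(s)|^2\int_1^t\beta(st')\frac{\mathrm dt'}{t'}\Big)\Big]+O\Big(\frac\eps{\sqrt t}\jap{x/\sqrt t}^{-\nu}\Big).
\]
For $|x|\ge t$ one has $|u(t,x)|\lesssim\eps t^{-2/3}$.
\end{corollary}

Inside that region, different limits change the amplitude and not only the phase.

\begin{corollary}\label{cor:damp}
Assume in addition that $\beta_\pm=\lim_{x\to\pm\infty}\beta(x)$ exist and are different. Then one of the following holds, uniformly on each region $|x|\le C\sqrt t$. Either
\begin{equation}\label{eq:damp}
\lim_{t\to\infty}t\sqrt{\log t}\,\big(u^2+(\partial_tu)^2\big)(t,x)=\frac8{\sqrt{27\log2}\,|\beta_+-\beta_-|},
\end{equation}
or $|u|+|\partial_tu|\lesssim t^{-1/2-\eta}$ for some absolute $\eta>0$. If $f,g\in C_c^\infty(\R)$ and $\int(f+ig)\neq0$, then \eqref{eq:damp} holds for the data $(\eps f,\eps g)$ with $\eps>0$ sufficiently small.
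\end{corollary}

Additional logarithmic decay for $|x|\lesssim\sqrt t$ was found by Hayashi-Naumkin \cite{HN15} for Schr\"odinger equations whose nonlinearity is not gauge invariant. In Corollary~\ref{cor:damp} it is caused by the coefficient alone.

\subsection{Coordinates and equations}

We use the variables
\[
\tau=\log t,\qquad z=x/\sqrt t,\qquad s=x/t .
\]
For $|x|<t$ we also write $t=\rho\cosh y$, $x=\rho\sinh y$, and $\lambda=t/\rho=(1-s^2)^{-1/2}$. The Lorentz boost is $Z=t\partial_x+x\partial_t=\partial_y$. Put
\[
Z_0=Zu,\qquad Z_1=(\partial_tZ_0-u_x-x\beta u^3)-s(\partial_xZ_0-u_t),\qquad Y=\jap{D_x}Z_0+i\partial_tZ_0,
\]
where $D=-i\partial$. From \eqref{eq:kg} one computes
\begin{gather}
u_x=-su_t+Z_0/t,\qquad(1-s^2)u_{tx}=su+Z_1/t,\qquad tu_{xx}=\partial_xZ_0-u_t-xu_{tx},\label{eq:ident}\\
(\partial_t+i\jap{D_x})Y=3i\beta u^2Z_0+it\beta'u^3 .\label{eq:Y}
\end{gather}
Inside the cone we introduce the complex amplitude $\alpha=\frac12t^{1/2}e^{i\rho}(u+i\lambda^{-1}u_t)$. Then \eqref{eq:ident} gives
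\begin{equation}\label{eq:alpha}
u=2t^{-1/2}\Re(e^{-i\rho}\alpha),\qquad\partial_z\alpha=\tfrac12e^{i\rho}(Z_0+i\lambda Z_1-i\lambda su_t).
\end{equation}
Fix a smooth even cutoff $0\le\chi\le1$ that equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-\frac34,\frac34]$. Set
\[
V(\tau,z)=\chi(s)\alpha(t,x),\qquad W=\partial_zV,\qquad\Bt_\tau(z)=\tfrac32\beta(e^{\tau/2}z),\qquad N(V)=|V|^2V .
\]
We shall see that $V$ is an approximate solution of the cubic Schr\"odinger equation in self-similar variables,
\begin{equation}\label{eq:nls}
\partial_\tau V=\cL V+i\Bt_\tau N(V),\qquad\cL=\tfrac i2\partial_z^2-\tfrac z2\partial_z .
\end{equation}

\subsection{Outline of the proofs}

The method of \cite{LLS19} rests on a slowly growing energy estimate for $Zu$. Under \eqref{eq:hyp} the source $t\beta'u^3$ in \eqref{eq:Y} can resonate with the bottom of the spectrum, and we can only expect $\|Y\|_{L^2}\lesssim\eps t^{1/4}$. This is the critical rate at which the usual ODE argument breaks down. We prove the critical bound in a norm that gains a power of $\jap z$ and of $\jap{D_z}$. The main tool is the Kato smoothing estimate \cite{KPV}, which was applied to localized coefficients in \cite{CP22,CM23}. The gain allows us to test with wave packets, as in Ifrim-Tataru \cite{IT15}, along every ray once it has left the region $|z|\lesssim1$.

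It remains to bound one complex number $A(\tau)$, the amplitude of $V$ near $z=0$. We expand \eqref{eq:nls} around constants, in the spirit of Banica-Vega \cite{BV12}, and find for $a=|A|^2$ an equation of the form
\[
a'=a^2\Phi_{ab}[\Bt_\tau]+a^3Q[\Bt_\tau-b]+\dots
\]
Here $b(\tau)$ is the even part of $\Bt_\tau$ at $|z|\sim1$, the functional $\Phi_p$ is linear, and $Q$ is quadratic. Three facts about this equation decide the problem. First, the linear term need not be absolutely integrable, but scale invariance allows us to remove it by a change of unknown. Second, $Q[\sgn]=-6\log2$ is negative, so a mismatch between the half-lines is damping. All other contributions are quadratic in the dyadic variations of $\beta$, and \eqref{eq:hyp} says that these variations are square summable. Third, the integral of $Q$ over all dilations of a suitable bump is positive. A superposition of such bumps gives Theorem~\ref{thm:opt}.

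\medskip

\noindent{\it Organization of the paper.} Section~\ref{sec:pre} contains the function spaces and the linear estimates. Section~\ref{sec:ext} deals with the exterior of the light cone and a neighborhood of the cone. Theorem~\ref{thm:main} is proved in Section~\ref{sec:int}, the corollaries in Section~\ref{sec:asym}, and Theorem~\ref{thm:opt} in Section~\ref{sec:opt}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We fix a large absolute constant $K_0$, then $0<\delta\ll1/K_0$, then $0<\eta\ll\delta$, and we set $\theta=\frac12-4\delta$. Implicit constants may depend on these numbers and on $\beta$. A constant $C$ in an exponent of $\lambda$, $\mu$, or $e^{\eta}$ is absolute. For $R>0$ let
\[
v_B(R)=\Big(\int_{R\le|z|<2R}|z||B'(z)|^2\ud z\Big)^{1/2},\qquad\text{so that}\quad\int_{R\le|z|<2R}|B'|\ud z\lesssim v_B(R).
\]
Sums over $R$ run over powers of two. Our \emph{standing assumption} is
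\begin{equation}\label{eq:stand}
\beta\in L^\infty\cap H^1_{loc},\qquad\sup_Rv_\beta(R)<\infty .
\end{equation}
The stronger condition \eqref{eq:hyp}, which reads $\sum_Rv_\beta(R)^2<\infty$, is used only where this is stated.

Let $\fB$ be the space of bounded real functions $B\in H^1_{loc}(\R\setminus\{0\})$ that have bounded variation near $0$ and finite norm
\[
\|B\|_\fB=|B(1)|+|B(-1)|+\sum_R\min(R,R^{-1})^\eta v_B(R).
\]
A jump at the origin is allowed, and then $B'$ contains a point mass. We write $B_\sigma(z)=B(e^{\sigma/2}z)$ and $B_\sigma'=\partial_z(B_\sigma)$. Clearly
\begin{equation}\label{eq:Bprop}
|B(z)|\lesssim\max(|z|,|z|^{-1})^\eta\|B\|_\fB,\qquad\|B_\sigma\|_\fB\lesssim e^{\eta|\sigma|/2}\|B\|_\fB .
\end{equation}

\subsection{An interpolation norm}

Let $\|g\|_\Sigma=\|\jap zg\|_2+\|g'\|_2$. For $\Lambda\ge1$ define
\[
K(\mu,g)=\inf_{g=g_0+g_1}\big(\|g_0\|_2+\mu^{-1}\|g_1\|_\Sigma\big),\qquad\|g\|_{X(\Lambda)}=\sup_{1\le\mu\le\Lambda}\mu^\theta K(\mu,g).
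\]
Then $\|g\|_2\le\|g\|_{X(\Lambda)}\le\Lambda^\theta\|g\|_2$. An operator that is bounded on $L^2$ and on $\Sigma$ is bounded on $X(\Lambda)$.

\begin{lemma}\label{lem:X}
Let $\|g\|_{X(\Lambda)}\le1$ and $1\le\mu\le\Lambda$. Then
\begin{equation}\label{eq:tails}
\|\one_{|z|\ge\mu}g\|_2+\|\one_{|D|\ge\mu}g\|_2+\|\one_{|z|\le1/\mu}g\|_2\lesssim\mu^{-\theta}.
\end{equation}
Moreover $\|\mathfrak mg\|_{X(\Lambda)}\lesssim1$ if $|\mathfrak m|\lesssim1$ and one of the conditions $|\mathfrak m'|\lesssim\jap z$, $\|\mathfrak m'\|_2\lesssim1$, or $\sup_Rv_{\mathfrak m}(R)\lesssim1$ holds.
\end{lemma}

\begin{proof}
Write $g=g_0+g_1$ with $\|g_0\|_2\lesssim\mu^{-\theta}$ and $\|g_1\|_\Sigma\lesssim\mu^{1-\theta}$. This gives the first two bounds in \eqref{eq:tails}. We may replace $g_1$ by $\chi(D/\mu)g_1$. Bernstein's inequality and the second bound, summed over the dyadic frequencies below $\mu$, then give $\|g_1\|_\infty\lesssim\mu^{1/2-\theta}$. The third bound follows.

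If $|\mathfrak m'|\lesssim\jap z$, then $\mathfrak m$ acts boundedly on $L^2$ and $\Sigma$. In the other two cases let $\mathfrak m_\mu$ be the continuous function that is affine on $[-1/\mu,1/\mu]$ and equal to $\mathfrak m$ elsewhere. Then $\|\mathfrak m_\mu'\|_2\lesssim\mu^{1/2}$. Hence $\|\mathfrak m_\mu g_1\|_\Sigma\lesssim\mu^{1-\theta}$ and $\|\mathfrak mg-\mathfrak m_\mu g_1\|_2\lesssim\mu^{-\theta}$.
\end{proof}

At time $t$ we abbreviate $X=X(\sqrt t)$. For a function $g$ of $x$ we put $\|g\|_t=\|g(\sqrt t\,\cdot)\|_{X(\sqrt t)}$, so that
\begin{equation}\label{eq:tnorm}
t^{-1/4}\|g\|_{L^2_x}\le\|g\|_t\le t^{-2\delta}\|g\|_{L^2_x}.
\end{equation}
We claim that
\begin{equation}\label{eq:linKG}
\|e^{-i(t-t')\jap{D_x}}g\|_t\lesssim(t'/t)^{2\delta}\|g\|_{t'},\qquad1\le t'\le t .
\end{equation}
Indeed, the propagator is unitary on $L^2_x$. In passing from time $t'$ to time $t$ it increases the norm $\|g\|_2+t^{-1/2}\|xg\|_2+t^{1/2}\|g'\|_2$ by at most $C(t/t')^{1/2}$. To estimate $K(\mu,\cdot)$ at time $t$, use the decomposition at time $t'$ with parameter $\mu(t'/t)^{1/2}\le\sqrt{t'}$, or the trivial decomposition if this parameter is below $1$. This gives the factor $(t'/t)^{1/4-\theta/2}$, as claimed.

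\subsection{The free flow in self-similar variables}

The substitution $\psi=t^{-1/2}e^{ix^2/(2t)}V(\tau,z)$ turns $\partial_\tau V=\cL V$ into $\partial_t\psi=\frac i2\partial_x^2\psi$. Explicitly,
\begin{equation}\label{eq:semigroup}
(e^{\sigma\cL}F)(z)=\big(e^{\frac i2(1-e^{-\sigma})\partial^2}F\big)(e^{-\sigma/2}z).
\end{equation}
With $G(\sigma)=e^{-\sigma/2}e^{\sigma\cL}$ we have $\partial_ze^{\sigma\cL}=G(\sigma)\partial_z$ and
\begin{equation}\label{eq:G}
\|G(\sigma)\|_{L^2\to L^2}=e^{-\sigma/4},\qquad G(\sigma)g=e^{-iz^2/2}e^{\frac i2(1-t')\partial^2}\big[e^{iz^2/(2t')}g(z/\sqrt{t'})\big],\quad t'=e^{-\sigma}.
\end{equation}
For $0\le\sigma\le1$ the operator $G(\sigma)$ is bounded on $\Sigma$, and hence on $X(\Lambda)$. Let
\[
\ell(F)=(2\pi i)^{-1/2}\int_\R F(z)e^{iz^2/2}\ud z,\qquad\tn F=|F(0)|+\|F'\|_2,
\]
where the integral is improper. One integration by parts on $|z|\ge1$, together with \eqref{eq:Bprop} and $|F|\lesssim\jap z^{1/2}\tn F$, gives
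\begin{equation}\label{eq:ell}
|\ell(BF)|\lesssim\|B\|_\fB\tn F .
\end{equation}
It also shows that $\ell(BF)$ is the limit as $\epsilon\downarrow0$ of the integrals $\ell_\epsilon(BF)$ obtained by inserting the factor $e^{-\epsilon z^2/2}$. We have $\ell(e^{ikz})=e^{-ik^2/2}$, and $\ell(e^{\sigma\cL}F)=\ell(F)$ for $F\in H^1$. For $g\in L^2$ let $\cJ g$ be the primitive of $g$ with $\ell(\cJ g)=0$. Then
\[
\tn{\cJ g}\lesssim\|g\|_2,\qquad F=\ell(F)+\cJ F' .
\]

\subsection{A smoothing estimate}

Let $\Omega(\xi)=\xi^2/2$ (the Schr\"odinger case) or $\Omega(\xi)=\Lambda^2\jap{\xi/\Lambda}$ (the Klein-Gordon case). For an interval $I\subset[-1,1]$ write $\cI[S]=\int_Ie^{i\sigma\Omega(D)}S(\sigma)\ud\sigma$. In the two cases, respectively, let
\[
[B]=\|B\|_\fB,\qquad[B]=\|B\|_\fB+\Lambda^{-\eta}\|B'\|_{L^1(|z|\le1/\Lambda)} .
\]

\begin{lemma}\label{lem:smooth}
Let $B\in\fB$. Suppose that $|F(\sigma,z)|\le\jap z^\gamma$, and that $|F(\sigma,z)-F(\sigma,0)|\le|z|^{1/2}$ for $|z|\le1$. Then
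\begin{enumerate}[(a)]
\item $\|\cI[B'F]\|_2\lesssim[B]$ if $\gamma=\frac14$,
\item $\|\cI[B'F]\|_{X(\Lambda)}\lesssim[B]$ if $\gamma=0$,
\item $\|\cI[B'F]\|_{X(\Lambda)}\lesssim[B]+\sup_Rv_B(R)$ if $\gamma=4\delta$.
\end{enumerate}
Parts (a) and (b), with $[B]=\|B\|_\fB$, also hold for $\int_0^{\sigma_0}G(\sigma)(B_{-\sigma}'F(\sigma))\ud\sigma$ when $0\le\sigma_0\le1$.
\end{lemma}

\begin{proof}
Let $w(\xi)=\jap\xi$ in the Schr\"odinger case and $w(\xi)=\min(\jap\xi,\Lambda)$ in the Klein-Gordon case. Then $|\Omega'|\le|\xi|$, and $|\Omega'|\simeq w$ for $|\xi|\ge1$. The dual Kato estimate is
\begin{equation}\label{eq:kato}
\|w(D)^{1/2}\cI[S]\|_2\lesssim\|S\|_{L^1_zL^2_\sigma}.
\end{equation}
To see this, use Minkowski's inequality to reduce to a point mass in $z$. Then apply Cauchy-Schwarz for $|\xi|\le1$, and Plancherel in $\sigma$ after the substitution $\xi\mapsto\Omega(\xi)$ for $\pm\xi\ge1$.

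Let $1\le\mu\le\Lambda$ and $\vartheta\in\{0,\eta\}$. We split $\cI[S]$ with $\chi(D/\mu)$ and differentiate the low-frequency part in $\xi$. This gives
\begin{equation}\label{eq:Ksplit}
K(\mu,\cI[S])\lesssim\mu^{\vartheta-1/2}\Big(\|w(D)^{1/2-\vartheta}\cI[S]\|_2+\|w(D)^{1/2-\vartheta}\cI[\sigma S]\|_2\Big)+\mu^{-1}\|\cI[zS]\|_2 .
\end{equation}
For $R\ge1$ let $S_R=\one_{R\le|z|<2R}B'F$. Then
\[
\|S_R\|_{L^\infty_\sigma L^2_z}\lesssim R^{\gamma-1/2}v_B(R),\qquad\|S_R\|_{L^1_zL^2_\sigma}\lesssim R^\gamma v_B(R).
\]
We use the first bound if $R\ge\mu$. If $R<\mu$, we use \eqref{eq:Ksplit} with $\vartheta=0$, estimating the last term by the first bound and the others by \eqref{eq:kato}. In both cases
\[
K(\mu,\cI[S_R])\lesssim R^\gamma\max(R,\mu)^{-1/2}v_B(R).
\]

Next let $\nu=\one_{|z|<1}B'$. The functions $\nu(F-F(\sigma,0))$ and $z\nu F$ have $L^1_zL^2_\sigma$ norm $\lesssim\sum_{R<1}R^{1/2}v_B(R)\lesssim[B]$. For $\nu F(\sigma,0)$ we use that the total mass of $\nu$ is $B(1)-B(-1)$. Therefore
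\[
|\hat\nu(\xi)|\lesssim|B(1)-B(-1)|+\sum_{R<1}\min(1,R|\xi|)v_B(R)\lesssim\jap\xi^\eta\|B\|_\fB .
\]
In the Klein-Gordon case we also have $|\hat\nu|\le\|\nu\|_{L^1}\lesssim\Lambda^\eta[B]$. Thus $|\hat\nu|\lesssim w^\eta[B]$ in both cases. Now $\cI[\nu F(\sigma,0)]$ is a constant times $\hat\nu(D)\cI[\delta_0F(\sigma,0)]$, so \eqref{eq:kato} and \eqref{eq:Ksplit} with $\vartheta=\eta$ apply. Altogether
\[
K(\mu,\cI[B'F])\lesssim\mu^{\eta-1/2}[B]+\sum_{R\ge1}R^\gamma\max(R,\mu)^{-1/2}v_B(R).
\]
Taking $\mu=1$ gives (a). Multiplying by $\mu^\theta$ gives (b) and (c), since $\eta\le4\delta=\frac12-\theta$. By \eqref{eq:G}, the integral in the last assertion equals
\[
e^{-iz^2/2}\int_{e^{-\sigma_0}}^1e^{\frac i2(1-t')\partial^2}\Big[B'(z)\,t'^{-1/2}e^{iz^2/(2t')}F(-\log t',z/\sqrt{t'})\Big]\ud t',
\]
which is covered by the Schr\"odinger case and Lemma~\ref{lem:X}.
\end{proof}

\section{Exterior Region}\label{sec:ext}

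Assume \eqref{eq:stand} and \eqref{eq:data}. Since $\beta\in L^\infty$ and $\beta'\in L^2$, the solution satisfies $\jap x(u,u_t)\in C([1,\infty);H^2\times H^1)$, and $Y\in C([1,\infty);L^2)$. Conservation of energy gives $\|u\|_{H^1}+\|u_t\|_2\lesssim\eps$. Define the continuous function
\[
\cN(t)=t^{1/2}\sup_x\big(u^2+(1-s^2)_+u_t^2\big)^{1/2}+t^{-1/4}\|Y(t)\|_2 .
\]
The quantity under the supremum equals $2t^{-1/2}|\alpha|$ for $|x|<t$. In Sections~\ref{sec:ext} and~\ref{sec:int} we work under the bootstrap hypothesis
\begin{equation}\label{eq:boot}
\cN(t)\le M\quad\text{for }1\le t\le T,\qquad\eps\le M\le M_0,
\end{equation}
where $M_0$ is small depending on $\beta$. All estimates are for $t\le T$, with constants independent of $\eps$, $M$, and $T$. We write
\[
\eps_1=\eps+M^3,\qquad r(\tau)=\eps_1e^{-\delta\tau}.
\]
On a bounded time interval the local theory bounds all of our norms by $C\eps$. We may therefore assume $t\ge100$, and we put $\tau_0=\log100$.

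\begin{lemma}\label{lem:energy}
With $\mathfrak q=1+(|x|-t)_+$ we have
\[
\|\mathfrak q(u,u_x,u_t,u_{tx},u_{tt},u_{xx})\|_2+\|x\beta u^3\|_2\lesssim\eps t^\delta .
\]
\end{lemma}

\begin{proof}
Since $\mathfrak q_t=-|\mathfrak q_x|$, the weighted energy of any $\phi$ satisfies
\[
\frac{\mathrm d}{\mathrm dt}\int\mathfrak q^2(\phi_t^2+\phi_x^2+\phi^2)\ud x\le2\int\mathfrak q^2\phi_t(\partial_t^2-\partial_x^2+1)\phi\ud x .
\]
For $\phi=u$ and $\phi=u_t$ we have $|(\partial_t^2-\partial_x^2+1)\phi|\lesssim M^2t^{-1}|\phi|$. Gronwall's inequality gives the bound $\eps t^{CM^2}$. The equation controls $u_{xx}$, and $|x\beta u^3|\lesssim M^2\mathfrak q|u|$.
\end{proof}

\begin{proposition}[Exterior Decay Estimate]\label{prop:ext}
Let $P=\eps t^\delta+\|(Z_0,\partial_tZ_0,\partial_xZ_0)(t)\|_{L^2(|x|\ge t/2)}$. Then $|u|\lesssim Pt^{-3/4}$ for $|x|\ge t$. If $2\le\lambda_0\le\sqrt t$, then $|\alpha|\lesssim P\lambda_0^{-1/2}$ at all points with $|x|<t$ and $\lambda\ge\lambda_0$.
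\end{proposition}

\begin{proof}
Lemma~\ref{lem:energy} gives $\|Z_1/s\|_{L^2(|x|\ge t/2)}\lesssim P$. For $|s|\ge1$, \eqref{eq:ident} implies $|u|\lesssim t^{-1}(\mathfrak q|u_{tx}|+|Z_1/s|)$. Hence $\|u\|_{L^2(|x|\ge t)}\lesssim P/t$. The first claim follows from $\|u\|_\infty\lesssim\|u\|_2^{3/4}\|u\|_{H^2}^{1/4}$ on a half-line.

Let $I$ be one of the two intervals on which $0\le1-s^2\le\lambda_0^{-2}$. Its length is $\simeq t\lambda_0^{-2}\ge1$. By the second identity in \eqref{eq:ident}, $\|u\|_{L^2(I)}\lesssim P\lambda_0^{-2}$. Interpolation with $\|u\|_{H^2}\lesssim P$ gives $\|u_x\|_{L^2(I)}\lesssim P\lambda_0^{-1}$, and the first identity gives the same bound for $u_t$. The function $\mathfrak e=u^2+(1-s^2)u_t^2=4|\alpha|^2/t$ satisfies
\[
t\,\partial_x\mathfrak e=2uZ_0+2u_tZ_1-2su_t^2 .
\]
Its oscillation on $I$ is therefore $\lesssim P^2/(t\lambda_0)$. Its mean over $I$ is $\lesssim P^2/(t\lambda_0^2)$.
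\end{proof}

\section{Interior Region}\label{sec:int}

We call a pair $(b,\omega)$ of functions of $\tau\ge\tau_0$ \emph{admissible} if $b$ is real, bounded, and $C^1$, and
\begin{equation}\label{eq:adm}
\|\Bt_\tau-b(\tau)\|_\fB+|b'(\tau)|+e^{-\eta\tau/2}\lesssim\omega(\tau)\lesssim1,\qquad\omega(\sigma)\lesssim e^{\eta|\tau-\sigma|}\omega(\tau).
\end{equation}
By \eqref{eq:stand} the pair $(0,1)$ is admissible. Below, $(b,\omega)$ is any admissible pair, and constants may depend on those in \eqref{eq:adm}.

\subsection{Interior Energy Estimate}

\begin{proposition}\label{prop:energy}
We have
\[
\|Y(t)\|_t+\|W(\tau)\|_X\lesssim r(\tau)+\sup_{\tau_0\le\sigma\le\tau}e^{-\delta(\tau-\sigma)}\omega(\sigma)|V(\sigma,0)|^3\lesssim\eps_1 .
\]
\end{proposition}

\begin{proof}
The functions $Z_0$, $\partial_xZ_0$, and $\partial_tZ_0$ are obtained from $\Re Y$ and $\Im Y$ by Fourier multipliers that are bounded on $L^2_z$ and $\Sigma$. On $|s|\le\frac45$ we have $|\partial_z\rho|\lesssim|z|$, so Lemma~\ref{lem:X} applies to $e^{\pm i\rho}$ times any smooth function of $s$ supported there. From \eqref{eq:alpha}, \eqref{eq:tnorm}, and Lemma~\ref{lem:energy} we obtain
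\begin{equation}\label{eq:WY}
\|W\|_X\lesssim\|Y\|_t+\eps t^{-\delta},\qquad\|W\|_2\lesssim M .
\end{equation}
Since $V$ is supported in $|z|\le\sqrt t$, \eqref{eq:tails} gives
\begin{equation}\label{eq:osc}
\|\jap z^{1/4}W\|_2\lesssim\|W\|_X,\qquad|V(\tau,z)-V(\tau,0)|\lesssim\min(|z|^{1/2},\jap z^{4\delta})\|W\|_X .
\end{equation}

Consider the first term on the right-hand side of \eqref{eq:Y}. We have $\chi(s)u=2t^{-1/2}\Re(e^{-i\rho}V)$ and $\|V\|_\infty+\|W\|_2\lesssim M$, so Lemma~\ref{lem:X} applies to $\beta\chi^2u^2Z_0$. The remainder is supported in $|z|\ge\frac12\sqrt t$, where we use \eqref{eq:tails} and $\|\cdot\|_X\le t^{\theta/2}\|\cdot\|_2$. Thus
\[
\|\beta u^2Z_0\|_t\lesssim M^2t^{-1}\|Y\|_t .
\]

For the second term, consider the times $t'\in[t_1/e,t_1]$, and let $\tau_1=\log t_1$. In the variables $x/\sqrt{t_1}$ and $\sigma=(t'-t_1)/t_1$, its contribution to $Y(t_1)$ is
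\[
\tfrac{2i}3\,\cI\big[\Bt_{\tau_1}'(t_1/t')^{1/2}F\big],\qquad F=t'^{3/2}u^3,
\]
in the Klein-Gordon case with $\Lambda=\sqrt{t_1}$. Note that $[\Bt_{\tau_1}-b(\tau_1)]\lesssim\omega(\tau_1)$. At time $t'=e^{\tau'}$ put
\[
F_0=\one_{|x|\le t'/2}\big(2\Re(e^{-i\rho}V(\tau',0))\big)^3 .
\]
This function satisfies the hypotheses of Lemma~\ref{lem:smooth}(b) with constant $C|V(\tau',0)|^3$. By \eqref{eq:osc}, $F-F_0$ satisfies those of Lemma~\ref{lem:smooth}(c) with constant $C(M^2\|W\|_X+M^3t'^{-2\delta})$. The last term here accounts for the region $|x|\ge t'/2$, where $\jap z^{4\delta}\gtrsim t'^{2\delta}$.

Now split Duhamel's formula into such time intervals and use \eqref{eq:linKG} and \eqref{eq:WY}. With $\mathfrak y(\tau)=\|Y(t)\|_t$ we find
\[
\mathfrak y(\tau)\lesssim r(\tau)+\sum_{n\ge0}e^{-2\delta n}\sup_{\substack{\sigma\ge\tau_0\\ n\le\tau-\sigma\le n+1}}\Big(M^2\mathfrak y(\sigma)+r(\sigma)+\omega(\sigma)|V(\sigma,0)|^3\Big).
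\]
Multiply by $e^{\delta\tau}$, take the supremum, and absorb the term with the factor $M^2$.
\end{proof}

In particular, the quantity $P$ in Proposition~\ref{prop:ext} is $\lesssim\eps_1t^{2\delta}$, by \eqref{eq:tails}. Taking $\lambda_0=t^{1/K_0}$ there, we obtain
\begin{equation}\label{eq:cone}
|u|\lesssim\eps_1t^{-2/3}\quad\text{if }|x|\ge t,\qquad\qquad|\alpha|\lesssim\eps_1t^{-1/(4K_0)}\quad\text{if }|x|<t\le\lambda^{K_0}.
\end{equation}
If $\lambda_0<2$, then $t$ is bounded and the second estimate is trivial.

\subsection{Reduction to the Schr\"odinger Equation}

\begin{proposition}\label{prop:red}
There is a locally Lipschitz function $A(\tau)$, independent of $M$ and $T$, such that
\begin{gather}
A=\ell(V)+O(r),\qquad A'=i\ell(\Bt_\tau N(V))+O(r),\label{eq:A}\\
W(\tau)=i\int_{\tau_0}^\tau G(\tau-\sigma)\partial_z\big(\Bt_\sigma N(V(\sigma))\big)\ud\sigma+O_{L^2}(r(\tau)).\label{eq:W}
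\end{gather}
\end{proposition}

\begin{proof}
For $\tau_0\le\tau_1\le\tau\le\tau_1+1$ define
\[
E=V(\tau)-e^{(\tau-\tau_1)\cL}V(\tau_1)-i\int_{\tau_1}^\tau e^{(\tau-\sigma)\cL}\big(\Bt_\sigma N(V(\sigma))\big)\ud\sigma .
\]
We claim that $\tn E\lesssim r(\tau)$. By Proposition~\ref{prop:energy}, Lemma~\ref{lem:X}, and Lemma~\ref{lem:smooth}(b), we have $\|\partial_zE\|_X\lesssim\eps_1$. We will combine this with a weak estimate.

Let $\varphi$ be a Schwartz function, and let $\Xi$ solve $\partial_t\Xi=\frac i2\partial_x^2\Xi$ and equal $e^{iz^2/2}\varphi(z)$ at time $t=e^\tau$. If a fixed Schwartz seminorm of $\varphi$ is at most $1$, then $|\partial_t^j\Xi|\lesssim t^{-j}\jap z^{-20}$ for $j\le2$ on the time interval $[t_1,t]$, $t_1=e^{\tau_1}$. With $\tilde\psi=t^{-1/2}e^{ix^2/(2t)}V$,
\begin{equation}\label{eq:pair}
\int E\bar\varphi\ud z=\Big[\int\tilde\psi\,\bar\Xi\ud x\Big]_{t_1}^t-\frac{3i}2\int_{t_1}^t\!\int\beta N(\tilde\psi)\bar\Xi\ud x\ud t' .
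\end{equation}
We compare $\tilde\psi$ with $\psi=\frac12e^{it}(u+iu_t)$, which satisfies $\psi_t=\frac i2e^{it}(u_{xx}+\beta u^3)$. For $|s|\le\frac34$ we have $|\rho-t+x^2/(2t)|\lesssim z^4/t$ and $|1-\lambda^{-1}|\lesssim z^2/t$. Also $1-\chi(s)\lesssim z^2/t$. These bounds, \eqref{eq:boot}, Lemma~\ref{lem:energy}, and the last identity in \eqref{eq:ident} give
\begin{equation}\label{eq:psi}
\|\jap z^{-4}(\psi-\tilde\psi)\|_{L^2_x}\lesssim\eps t^{-1},\qquad|\psi|\lesssim Mt^{-1/2}\jap z^2,\qquad\|\jap z^{-1}\psi_t\|_{L^2_x}\lesssim\eps_1t^{-1/2+\delta}.
\end{equation}
So we may replace $\tilde\psi$ by $\psi$ in \eqref{eq:pair}, with an error $O(\eps t^{-3/4})$. Since $e^{it}u=\psi+e^{2it}\bar\psi$,
\[
\frac{\mathrm d}{\mathrm dt}\int\psi\bar\Xi-\frac{3i}2\int\beta N(\psi)\bar\Xi=-\int e^{2it}\bar\psi\,\partial_t\bar\Xi+\frac i2\int\beta\big(e^{-2it}\psi^3+3e^{2it}|\psi|^2\bar\psi+e^{4it}\bar\psi^3\big)\bar\Xi .
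\]
Every term on the right oscillates in time. Integrating by parts in $t$ and using \eqref{eq:psi}, we conclude that
\[
\Big|\int E\bar\varphi\ud z\Big|\lesssim\eps_1t^{-1/4+\delta}\le\eps_1t^{-1/5}.
\]
For $\|h\|_2\le1$ the seminorm of $\varphi=\partial_z\chi(D/\mu)(\chi(z/\mu)h)$ is $O(\mu^C)$. By duality and \eqref{eq:tails},
\[
\|\partial_zE\|_2\lesssim\eps_1(\mu^{-\theta}+\mu^Ct^{-1/5}),\qquad1\le\mu\le\sqrt t .
\]
We choose $\mu=t^{1/(10C)}$. Testing also with one fixed $\varphi$ of integral $1$ bounds $E(0)$. Since $\delta$ is small, the claim follows.

Summing the errors $\partial_zE$ over unit intervals and using \eqref{eq:G} gives \eqref{eq:W}. Let $e_n$ be the value of $\ell(E)$ for the interval $[\tau_0+n,\tau_0+n+1]$, and let $e_{-1}=0$. Define $A$ by $A(\tau_0)=\ell(V(\tau_0))$ and by $A'=i\ell(\Bt_\tau N(V))+e_{n-1}$ on that interval. Since $\ell$ is invariant under $e^{\sigma\cL}$, we have $A=\ell(V)-e_{n-1}$ at $\tau_0+n$. This yields \eqref{eq:A}.
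\end{proof}

Put $a=|A|^2$, and introduce the envelope
\[
m(\tau)=e^{-\eta\tau}\max\Big(\eps_1,\sup_{\tau_0\le\sigma\le\tau}e^{\eta\sigma}|A(\sigma)|\Big).
\]
Then $r\le m\lesssim M$, and $m(\sigma)\le e^{\eta(\tau-\sigma)}m(\tau)$ for $\sigma\le\tau$. We insert $|V(\sigma,0)|\lesssim|A|+\|W\|_2+r$ into Proposition~\ref{prop:energy} and absorb once more. Together with \eqref{eq:osc} this gives
\begin{equation}\label{eq:env}
\|W\|_X\lesssim m^3\omega+r,\qquad|V-A|\lesssim(m^3\omega+r)\jap z^{4\delta},\qquad|V|\lesssim m\jap z^{4\delta}.
\end{equation}
Hence $\tn{N(V)-N(A)}\lesssim m^2(m^3\omega+r)$. By \eqref{eq:ell} and \eqref{eq:A},
\begin{equation}\label{eq:crude}
A'=ibaA+O(m^3\omega+r),\qquad|a'|\lesssim m^4\omega+mr,\qquad|(ab)'|\lesssim m^2\omega+r .
\end{equation}

\subsection{The Amplitude Equation}

For small real $p$ we define a real-linear operator $\cG_p:\fB\to L^2$ by the equation
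\begin{equation}\label{eq:Gp}
\cG_p[B]=i\int_0^\infty e^{-ip\sigma}G(\sigma)\Big(B_{-\sigma}'+2p\,\cG_p[B_{-\sigma}]+p\,\overline{\cG_p[B_{-\sigma}]}\Big)\ud\sigma .
\end{equation}
By Lemma~\ref{lem:smooth}(a), \eqref{eq:G}, and \eqref{eq:Bprop}, the part of the first term with $n\le\sigma\le n+1$ has norm $\lesssim e^{-n/5}\|B\|_\fB$. The other terms define a contraction on the space of bounded operators. So $\cG_p$ exists, and it is $C^1$ in $p$, because differentiation in $p$ only introduces a factor $\sigma$. Set $w_p[B]=\cJ\cG_p[B]$ and
\[
\Phi_p[B]=-2\Im\ell\big(B+p\,\overline{w_p[B]}\big),\qquad Q[B]=-2\Im\ell\Big(B\big(2w_0[B]+\overline{w_0[B]}\big)\Big).
\]
By \eqref{eq:ell}, $\Phi_p$ is a bounded linear form on $\fB$, and $Q$ comes from a bounded bilinear form. Neither depends on $\beta$.

\begin{proposition}\label{prop:amp}
With $p=a(\tau)b(\tau)$,
\[
a'=a^2\Phi_p[\Bt_\tau]+a^3Q[\Bt_\tau-b(\tau)]+O(m^8\omega^2+mr).
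\]
\end{proposition}

\begin{proof}
Fix $\tau$. The symbols $A,a,b,p,m,\omega$ without an argument refer to this time. For $\sigma\le\tau$ let
\[
A^\circ(\sigma)=Ae^{ip(\sigma-\tau)},\qquad W^\circ(\sigma)=aA^\circ(\sigma)\cG_p[\Bt_\sigma].
\]
Equation \eqref{eq:Gp} says that
\[
W^\circ(\sigma)=i\int_{-\infty}^\sigma G(\sigma-\sigma')\Big(\Bt_{\sigma'}'N(A^\circ)+b\big(2aW^\circ+(A^\circ)^2\overline{W^\circ}\big)\Big)(\sigma')\ud\sigma' .
\]
The part $\sigma'<\tau_0$ contributes $G(\sigma-\tau_0)W^\circ(\tau_0)=O_{L^2}(r(\sigma))$. We compare this with \eqref{eq:W}. At time $\sigma$,
\[
\partial_z(\Bt_\sigma N(V))=\Bt_\sigma'N(A^\circ)+b\big(2aW+(A^\circ)^2\overline W\big)+S_1+S_2+S_3,
\]
where
\begin{gather*}
S_1=\Bt_\sigma'\big(N(V)-N(A^\circ)\big),\qquad S_2=(\Bt_\sigma-b)\partial_zN(V),\\
S_3=2b(|V|^2-a)W+b\big(V^2-(A^\circ)^2\big)\overline W .
\end{gather*}
Write $\lesssim_*$ for an estimate with an additional factor $e^{C\eta(\tau-\sigma)}$. Integrating \eqref{eq:crude} backward from $\tau$ gives $|A(\sigma)-A^\circ(\sigma)|\lesssim_*m^3\omega+r(\sigma)$. With \eqref{eq:adm} and \eqref{eq:env} we obtain
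\[
\|\Bt_\sigma-b\|_\fB\lesssim_*\omega,\qquad\|W(\sigma)\|_X+\sup_z\jap z^{-4\delta}|V(\sigma,z)-A^\circ(\sigma)|\lesssim_*m^3\omega+r(\sigma).
\]
By Lemma~\ref{lem:smooth}(a), the Duhamel integral of $S_1$ over a unit interval ending at $\sigma$ has $L^2$ norm $\lesssim_*m^5\omega^2+r(\sigma)$. The same bound holds for $\|S_3\|_2$, by \eqref{eq:osc}. For $S_2$ we use \eqref{eq:Bprop}, the boundedness of $\beta$, and $\omega(\sigma)\gtrsim e^{-\eta\sigma/2}$. They give
\[
|\Bt_\sigma(z)-b|\lesssim_*\omega\big(|z|+\min(|z|^{-1},e^{\sigma/2})\big)^\eta,
\]
and then \eqref{eq:tails} yields the same bound for $\|S_2\|_2$. Hence $\Delta=W-W^\circ$ satisfies
\[
\|\Delta(\sigma)\|_2\lesssim\sup_{\tau_0\le\sigma'\le\sigma}e^{-(\sigma-\sigma')/5}\Big(M^2\|\Delta(\sigma')\|_2+e^{C\eta(\tau-\sigma')}\big(m^5\omega^2+r(\sigma')\big)\Big).
\]
We multiply by $e^{-(\tau-\sigma)/8}$, take the supremum over $\tau_0\le\sigma\le\tau$, and absorb. The result is
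\begin{equation}\label{eq:Wexp}
W(\tau)=aA\,\cG_p[\Bt_\tau]+O_{L^2}(m^5\omega^2+r).
\end{equation}

Now $V=A+w+O(r)$, where $w=\cJ W$ and the error is constant in $z$. By \eqref{eq:osc} and \eqref{eq:env},
\[
\tn{N(V)-aA-2aw-A^2\bar w}\lesssim m^7\omega^2+r .
\]
We insert this and \eqref{eq:Wexp} into \eqref{eq:A}. With $w_p=w_p[\Bt_\tau]$,
\[
A'=iaA\Big(\ell(\Bt_\tau)+a\,\ell\big(\Bt_\tau(2w_p+\overline{w_p})\big)\Big)+O(m^7\omega^2+r).
\]
In the second term write $\Bt_\tau=b+(\Bt_\tau-b)$. We have $\ell(w_p)=0$, and $\tn{w_p-w_0}\lesssim m^2\omega$ because $\cG_p$ annihilates constants. The proposition follows from $a'=2\Re(\bar AA')$.
\end{proof}

\begin{lemma}\label{lem:Phi}
Let $B^{e}$ denote the even part of $B$. There are real functions $k_p$ on $(0,\infty)$, which are $C^1$ in $p$ with values in $L^1$, such that
\[
\Phi_p[B]=\int_0^\infty k_p(z)\,\frac z2\,\partial_zB^e(z)\ud z,\qquad\int_R^{2R}\big(|k_p|+|\partial_pk_p|\big)\ud z\lesssim\min(R,R^{-1})^\eta .
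\]
\end{lemma}

\begin{proof}
The form $\Phi_p$ vanishes on real constants. It also vanishes on odd $B$, because then $w_p[B]$ is odd. For even $B$ it is therefore a linear function of $B'|_{(0,\infty)}$, and both it and its $p$-derivative are bounded by $\sum_R\min(R,R^{-1})^\eta R^{1/2}\|B'\|_{L^2(R,2R)}$. Apply the Riesz representation theorem on each dyadic interval, and then Cauchy-Schwarz.
\end{proof}

\begin{lemma}\label{lem:sgn}
$Q[\sgn]=-6\log2$.
\end{lemma}

\begin{proof}
By \eqref{eq:semigroup}, $e^{\sigma\cL}\sgn=\mathsf E_c$, where
\[
\mathsf E_c(z)=2(2\pi i)^{-1/2}\int_0^{cz}e^{i\zeta^2/2}\ud\zeta,\qquad c=(e^\sigma-1)^{-1/2}.
\]
We have $|\mathsf E_c|\lesssim\min(1,c|z|)$. The functions $w_0[\sgn]$ and $i\int_0^\infty\mathsf E_c\ud\sigma$ are odd and have the same derivative, so they are equal. By Fubini's theorem,
\[
Q[\sgn]=\lim_{\epsilon\downarrow0}\int_0^\infty\Big(-4\Re\ell_\epsilon(\sgn\cdot\mathsf E_c)+2\Re\ell_\epsilon(\sgn\cdot\overline{\mathsf E_c})\Big)\ud\sigma .
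\]
Both terms vanish at $c=0$, and an elementary integration gives
\[
\partial_c\ell_\epsilon(\sgn\cdot\mathsf E_c)=\frac2\pi\frac1{1+c^2+i\epsilon},\qquad\Re\partial_c\ell_\epsilon(\sgn\cdot\overline{\mathsf E_c})=\frac2\pi\frac\epsilon{\epsilon^2+(1-c^2)^2}.
\]
The two real parts are thus $O(\min(1,c))$, uniformly in $\epsilon$. For $c\ne1$ they converge to $\frac2\pi\arctan c=\frac2\pi\arcsin e^{-\sigma/2}$ and to $\one_{c>1}=\one_{\sigma<\log2}$. Since $\int_0^\infty\arcsin e^{-\sigma/2}\ud\sigma=\pi\log2$, dominated convergence gives $Q[\sgn]=-8\log2+2\log2$.
\end{proof}

\subsection{Interior Decay Estimate}

We next follow the solution along a fixed ray $x=st$ with $0<|s|<1$. In this subsection $\lambda=(1-s^2)^{-1/2}$ and $\zeta=|s|\sqrt t$ refer to that ray. Let $t_s=\max(C_1s^{-2},\lambda^{K_0})$, where $C_1\ge100$ is a large absolute constant.

\begin{lemma}\label{lem:ray}
For $t_s\le t\le T$ there is a function $\Gamma(t)$ such that
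\[
\Gamma(t)=\alpha(t,st)+O(\eps_1\zeta^{-1/4}),\qquad\Gamma'=\frac{3i}{2\lambda t}\beta(st)|\Gamma|^2\Gamma+O(\eps_1t^{-1}\zeta^{-1/4}).
\]
\end{lemma}

\begin{proof}
Write $O_*$ for a bound that holds up to a factor $\lambda^C$. For $K_0$ large and $t\ge t_s$ we have $\lambda^C\zeta^{-\theta}\lesssim\zeta^{-1/4}$. It therefore suffices to obtain the errors $O_*(\eps_1\zeta^{-\theta})$ and $O_*(\eps_1t^{-1}\zeta^{-\theta})$. Note that $t^{-1/4+\delta}\le\zeta^{-\theta}$.

Let $s=\tanh y_0$, and take a real $\kappa\in C_c^\infty((-1,1))$ with integral $1$. In the region $|y-y_0|<1$ define
\[
\phi=e^{-i\rho}\kappa(\xi),\qquad\Psi=-\rho^{-3/2}e^{-i\rho}\big(i\xi\kappa(\xi)+\kappa'(\xi)\big),\qquad\xi=\sqrt\rho\,(y-y_0),
\]
and extend both by zero. At time $t\ge t_s$ they are smooth and supported in an interval $I_t\ni st$ of length $\lesssim\sqrt t$, on which $|z|\ge\zeta/2$. Moreover
\[
\int\kappa(\xi)\ud x=t^{1/2}\lambda^{-3/2}\big(1+O_*(t^{-1/2})\big).
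\]
Using $\partial_t^2-\partial_x^2=\partial_\rho^2+\rho^{-1}\partial_\rho-\rho^{-2}\partial_y^2$, one finds
\[
(\partial_t^2-\partial_x^2+1)\phi=Z\Psi+O(\rho^{-2})\one_{I_t}.
\]
Define
\[
\Gamma=\frac i2\lambda^{1/2}\int\big(u_t\bar\phi-u\bar\phi_t+xu\bar\Psi\big)\ud x .
\]
Since $\int u\,Z\bar\Psi\ud x=\frac{\mathrm d}{\mathrm dt}\int xu\bar\Psi\ud x-\int Z_0\bar\Psi\ud x$, we have
\begin{equation}\label{eq:Gamma}
\Gamma'=\frac i2\lambda^{1/2}\int\big(\beta u^3\bar\phi+Z_0\bar\Psi\big)\ud x+O_*(\eps t^{-7/4}).
\end{equation}

By Proposition~\ref{prop:energy} and \eqref{eq:tails}, the $L^2_z$ norms of $Z_0$ and $Z_1$ on $I_t$ are $O(\eps_1\zeta^{-\theta})$. By \eqref{eq:alpha} and \eqref{eq:stand}, on $I_t$,
\begin{equation}\label{eq:freeze}
\alpha-\alpha(t,st)=O_*(\eps_1\zeta^{-\theta}),\qquad\beta-\beta(st)=O(\zeta^{-1/2}).
\end{equation}
Also
\[
u_t\bar\phi-u\bar\phi_t=-2i\lambda t^{-1/2}\alpha\kappa(\xi)+O_*\big(t^{-1/2}(|u|+|u_t|)\big),\qquad x\Psi=O_*(t^{-1/2}).
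\]
With the $L^2$ bounds for $u$ and $u_t$ this proves the first assertion.

In \eqref{eq:Gamma} the term with $Z_0$ is $O_*(\eps_1t^{-1}\zeta^{-\theta})$. In the cubic term we use \eqref{eq:freeze} to freeze $\alpha$ and $\beta$ at $x=st$, at the same cost. We then expand $t^{-3/2}(e^{-i\rho}\alpha+e^{i\rho}\bar\alpha)^3e^{i\rho}\kappa$. The non-oscillating part gives $\frac{3i}{2\lambda t}\beta|\alpha|^2\alpha$, up to an admissible error. The other parts contain a factor $e^{\pm2i\rho}$ or $e^{4i\rho}$. On $I_t$ we have $|\rho_x|\gtrsim\zeta t^{-1/2}$ and $\rho_{xx}=O_*(t^{-1})$, so one integration by parts in $x$ bounds them by $O_*(M^3t^{-1}\zeta^{-1})$. Finally we replace $\alpha(t,st)$ by $\Gamma$.
\end{proof}

\begin{corollary}\label{cor:N}
We have $\cN(t)\lesssim\eps_1+\sup_{\tau_0\le\sigma\le\tau}|A(\sigma)|$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:energy} bounds $Y$, and \eqref{eq:cone} covers $|x|\ge t$ and $t\le\lambda^{K_0}$. If $s^2t\le C_1$, then $|z|\lesssim1$. In that case either $t\lesssim1$, or $\alpha=V=A+O(\eps_1)$ by \eqref{eq:env}. This covers $s=0$ and all $t\le t_s$. For $t\ge t_s$, Lemma~\ref{lem:ray} gives $\big|\frac{\mathrm d}{\mathrm dt}|\Gamma|\big|\lesssim\eps_1t^{-1}\zeta^{-1/4}$. The integral of this over $[t_s,\infty)$ is $O(\eps_1)$.
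\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We now assume \eqref{eq:hyp}, and we take $M=C_0\eps$ in \eqref{eq:boot}. Here $C_0$ is large and $\eps_0$ is small depending on $C_0$, so that $\eps_1\le2\eps$. Define
\[
b(\tau)\pm d(\tau)=\int_0^1\Bt_{\tau+\sigma}(\pm1)\ud\sigma,\qquad\omega_0(\tau)=e^{-\eta\tau/4}+\sum_R\min\Big(\frac R{\sqrt t},\frac{\sqrt t}R\Big)^{\eta/2}v_\beta(R).
\]
By \eqref{eq:hyp} and Young's inequality, $\omega_0\in L^2(\tau_0,\infty)$, and $\omega_0(\tau)\to0$. Furthermore
\begin{equation}\label{eq:bd}
|b'|+|d'|+\|\Bt_\tau-b-d\sgn\|_\fB\lesssim\omega_0,\qquad|\Bt^e_\tau(z)-b|\lesssim\omega_0\max(|z|,|z|^{-1})^{\eta/2}.
\end{equation}
Hence $(b,\omega)$ is admissible for $\omega=\omega_0+|d|$.

We remove the linear term in Proposition~\ref{prop:amp}. With $k_p$ from Lemma~\ref{lem:Phi}, set
\[
h(p)=\int_0^\infty k_p\ud z,\qquad H(p,\tau)=\int_0^\infty k_p(z)\big(\Bt^e_\tau(z)-b(\tau)\big)\ud z .
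\]
By \eqref{eq:bd}, $|H|+|\partial_pH|\lesssim\omega_0$. The scaling identity $\partial_\tau\Bt_\tau=\frac z2\partial_z\Bt_\tau$ gives
\begin{equation}\label{eq:total}
\Phi_p[\Bt_\tau]=\partial_\tau H(p,\tau)+h(p)b'(\tau).
\end{equation}
The term with $b'$ is removed by a first integral of $\mathrm da/\mathrm db=a^2h(ab)$. This is the device used in \cite{Suss} for equations driven by one scalar signal. With $p=ab$ let
\[
J=a\exp\Big(-\int_0^p\frac{h(q)\ud q}{1+qh(q)}\Big),\qquad\Theta(p)=\frac1{1+ph(p)}\exp\Big(-\int_0^p\frac{h(q)\ud q}{1+qh(q)}\Big).
\]
Since $p'=a'b+ab'$, we have $J'=\Theta(p)(a'-a^2h(p)b')$. Put
\[
\cE=J-\Theta(p)a^2H(p,\tau)=a(1+O(a)).
\]
By \eqref{eq:total} and \eqref{eq:crude},
\[
\cE'=\Theta(p)\big(a'-a^2\Phi_p[\Bt_\tau]\big)+O(m^6\omega_0\omega+mr).
\]
Lemma~\ref{lem:sgn} and \eqref{eq:bd} give $Q[\Bt_\tau-b]=-6(\log2)d^2+O(\omega_0\omega)$. Also $\Theta=1+O(m^2)$. Proposition~\ref{prop:amp} now yields
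\begin{equation}\label{eq:E}
\cE'=-6(\log2)\,d^2a^3+O\big(m^6\omega_0\omega+m^8\omega^2+mr\big).
\end{equation}

Consider times at which $a\ge\eps^2$. We have $m\lesssim C_0\eps$ and
\[
CC_0^6\eps^6\omega_0|d|\le\eps^6d^2+C'C_0^{12}\eps^6\omega_0^2,\qquad CC_0^8\eps^8d^2\le\eps^6d^2 .
\]
The negative term in \eqref{eq:E} therefore absorbs all errors that contain $d$, and
\[
\cE'\le CC_0^{12}\eps^6\omega_0^2+CC_0\eps^2e^{-\delta\tau}.
\]
We integrate from the last time at which $a\le\eps^2$, or from $\tau_0$, where $a\lesssim\eps^2$. Since $\omega_0\in L^2$, we find $a\lesssim C_0\eps^2$ for small $\eps$. By Corollary~\ref{cor:N}, $\cN(t)\lesssim C_0^{1/2}\eps$. For $C_0$ large this improves \eqref{eq:boot} by a factor $2$. By continuity \eqref{eq:boot} holds for all $T$, which proves \eqref{eq:decay}.
\end{proof}

\section{Asymptotic Behavior}\label{sec:asym}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
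The exterior bound is contained in \eqref{eq:cone}. Fix $0<|s|<1$. By Lemma~\ref{lem:ray}, $|\Gamma|^2$ has a limit $\Gamma_\infty^2\lesssim\eps^2$, and $|\Gamma|^2=\Gamma_\infty^2+O(\eps^2\zeta^{-1/4})$. Hence
\[
\Gamma(t)\exp\Big(-\frac{3i}{2\lambda}\Gamma_\infty^2\int_1^t\beta(st')\frac{\mathrm dt'}{t'}\Big)
\]
has derivative $O(\eps t^{-1}\zeta^{-1/4})$. Call its limit $\frac12\mathfrak a(s)$. By \eqref{eq:alpha} the asymptotic formula holds for $t\ge t_s$, with $\nu=\frac14$.

Suppose $t\le t_s$. If $\zeta\lesssim1$, the formula is trivial. Otherwise $|s|\ge\frac12$ and $t_s=\lambda^{K_0}$. Then \eqref{eq:cone}, applied at the times $t$ and $t_s$, shows that both $\alpha(t,st)$ and $\mathfrak a(s)$ are $O(\eps t^{-1/(4K_0)})$. Thus $\nu=1/(2K_0)$ works in all cases.
\end{proof}

The next lemma uses only \eqref{eq:stand}. It gives conditions under which $A$ is comparable to its envelope.

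\begin{lemma}\label{lem:nondeg}
\begin{enumerate}[(i)]
\item There is $\tau_\sharp$ with the following property. If \eqref{eq:boot} holds and $m\le2|A|$ at some time $\tau_1\ge\tau_\sharp$, then $m\le2|A|$ on $[\tau_1,\log T]$.
\item Let $f,g\in C_c^\infty$ have norm $1$ in \eqref{eq:data}, and let $\int(f+ig)\ne0$. Take $C_0$ large, and consider the data $(\eps f,\eps g)$ with $\eps$ small. For every $M\in[C_0\eps,M_0]$, \eqref{eq:boot} holds with $T=e^{1/\eps}$, and $m\le2|A|$ at $\tau=1/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:crude}, $|A'|\lesssim(M^2+e^{-(\delta-\eta)\tau})m$. So $|A'|\le\frac\eta4m$ for $\tau\ge\tau_\sharp$. As long as $m\le4|A|$, the function $e^{\eta\tau}|A|$ is nondecreasing. The definition of $m$ then gives $m\le2|A|$, and we conclude by continuity.

(ii) First take $M=C_0\eps$. Then $|A'|\lesssim C_0^3\eps^3+\eps e^{-\delta\tau}$, so $|A|\lesssim\eps$ for $\tau\le1/\eps$. Corollary~\ref{cor:N} closes the bootstrap on this interval. For the free solution with data $(f,g)$, stationary phase shows that $|\alpha(t,0)|$ tends to a limit $c_0>0$. On a fixed time interval $u/\eps$ converges to the free solution in $H^2\times H^1$ as $\eps\to0$. Fix a large $\tau_1$ and then let $\eps$ be small. By \eqref{eq:env} and the bound on $A'$,
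\[
\big||A(\tau)|-c_0\eps\big|\le c_0\eps/10\qquad\text{for }\tau_1\le\tau\le1/\eps .
\]
The function $A$ does not depend on $M$. Since $(\eps_1+C\eps e^{\eta\tau_1})e^{-\eta/\eps}\ll\eps$ for every $M\le M_0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:damp}]
We keep the notation from the proof of Theorem~\ref{thm:main}. If $m>2|A|$ for all $\tau\ge\tau_\sharp$, then $e^{\eta\tau}m$ is constant there. In this case \eqref{eq:env} gives the second alternative.

Otherwise Lemma~\ref{lem:nondeg}(i) shows that $m^2\simeq a\simeq\cE$ for large $\tau$. By part (ii), this case occurs for the data in the last sentence of the corollary. We have $d\to\frac34(\beta_+-\beta_-)\ne0$ and $\omega_0\to0$. Also $mr=o(m^6)$, because $m\ge\eps e^{-\eta\tau}$. So \eqref{eq:E} becomes
\[
\cE'=-6(\log2)\,d^2\cE^3\big(1+O(\cE)+o(1)\big).
\]
Since $\cE$ is small, this forces $\cE\to0$. Then $(\cE^{-2})'\to\frac{27}4(\log2)(\beta_+-\beta_-)^2$, and hence
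\[
a\sqrt\tau\to\frac2{\sqrt{27\log2}\,|\beta_+-\beta_-|}.
\]
For bounded $z$, \eqref{eq:env} gives $V=A(1+o(1))$. Thus $t(u^2+u_t^2)=4a(1+o(1))$, which proves \eqref{eq:damp}.
\end{proof}

\section{Optimality of the Weight}\label{sec:opt}

If $B$ is a real Schwartz function with $B(0)=0$, then $\|B_\sigma\|_\fB\lesssim e^{-\eta|\sigma|/2}$. We may therefore define
\[
\cQ[B]=\int_\R Q[B_\sigma]\ud\sigma .
\]

\begin{lemma}\label{lem:pos}
There is an even real Schwartz function $B$ with $B(0)=0$ and $\cQ[B]>0$.
\end{lemma}

\begin{proof}
Let $B(z)=\int e^{ikz}\nu(k)\ud k$, where $\nu\in C_c^\infty(\R\setminus\{0\})$ is real and even with integral zero. By \eqref{eq:Gp},
\[
w_0[B_\sigma]=i\int_0^\infty\big(e^{\sigma'\cL}B_{\sigma-\sigma'}-\ell(B_{\sigma-\sigma'})\big)\ud\sigma' .
\]
With $t=e^\sigma$ and $q=e^{-\sigma'}$, \eqref{eq:semigroup} turns this into
\[
w_0[B_\sigma]=i\int_0^1\!\!\int\Big(e^{iqk\sqrt t\,z-iq(1-q)k^2t/2}-e^{-iqk^2t/2}\Big)\nu(k)\ud k\,\frac{\mathrm dq}q .
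\]
We use $\ell(e^{ikz})=e^{-ik^2/2}$, and we replace $k$ by $-k$ in the conjugated term. This gives
\[
Q[B_\sigma]=\iiint\Big(-4\cos\tfrac{tq_1}2+4\cos\tfrac{t(l^2+qk^2)}2+2\cos\tfrac{tq_2}2-2\cos\tfrac{t(l^2-qk^2)}2\Big)\nu(k)\nu(l)\ud k\ud l\,\frac{\mathrm dq}q,
\]
where
\[
q_1=l^2+2qkl+qk^2,\qquad q_2=l^2+2qkl+(2q^2-q)k^2 .
\]
Recall that $\int_0^\infty(\cos c_1t-\cos c_2t)\,\mathrm dt/t=\log|c_2/c_1|$. The partial integrals are bounded by twice the modulus of this logarithm, which is integrable against $\mathrm dq/q$ in our case. By dominated convergence,
\[
\cQ[B]=\iint\cK(k/l)\nu(k)\nu(l)\ud k\ud l,
\]
with
\[
\cK(\varrho)=\int_0^1\Big(4\log\frac{1+q(2\varrho+\varrho^2)}{1+q\varrho^2}-2\log\Big|\frac{1+q(2\varrho-\varrho^2)+2q^2\varrho^2}{1-q\varrho^2}\Big|\Big)\frac{\mathrm dq}q .
\]
Let $\mathfrak D(\zeta)=-\int_0^1\log|1-q\zeta|\,\mathrm dq/q$ be the real part of the dilogarithm. Then
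\begin{gather*}
\cK(\varrho)=-4\mathfrak D(-2\varrho-\varrho^2)+4\mathfrak D(-\varrho^2)-2\mathfrak D(\varrho^2)+2\mathfrak D(\zeta_+)+2\mathfrak D(\zeta_-),\\
\zeta_\pm=\tfrac\varrho2\Big(\varrho-2\pm\sqrt{(\varrho-2)^2-8}\Big).
\end{gather*}
The function $\mathfrak D$ is continuous on $\mathbb C$, with local modulus of continuity $O(h\log(1/h))$. The same modulus therefore holds for $\cK$ away from $\varrho=2\pm2\sqrt2$.

At $\varrho_0=2+2\sqrt2$ the roots $\zeta_\pm$ coincide at $4+2\sqrt2>1$. Near this point the inversion formula for the dilogarithm gives
\[
\mathfrak D(\zeta)=-\mathfrak D(1/\zeta)+\tfrac{\pi^2}3-\tfrac12\Re\log^2\zeta-\pi|\arg\zeta| .
\]
The first three terms form the real part of a holomorphic function, and their sum over $\zeta_\pm$ is smooth in $\varrho$. The roots are real for $\varrho>\varrho_0$, and $|\arg\zeta_\pm|\simeq\sqrt{\varrho_0-\varrho}$ for $\varrho<\varrho_0$. Hence, for some $c>0$,
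\[
\cK(\varrho)=\cK(\varrho_0)-c\sqrt{(\varrho_0-\varrho)_+}+o(|\varrho-\varrho_0|^{1/2}).
\]

Let $\cH(\xi)=\sum_\pm\big(\cK(\pm e^\xi)+\cK(\pm e^{-\xi})\big)$ and $\xi_0=\log\varrho_0$. None of the points $\pm1$, $-\varrho_0$, $\pm1/\varrho_0$ equals $2\pm2\sqrt2$. So, as $h\downarrow0$,
\[
\cH(0)-\cH(h)=o(\sqrt h),\qquad|2\cH(\xi_0)-\cH(\xi_0+h)-\cH(\xi_0-h)|\simeq\sqrt h .
\]
For the even extension of the measure $\delta_1-\delta_{e^h}\pm(\delta_{\varrho_0}-\delta_{\varrho_0e^h})$, the double integral of $\cK(k/l)$ equals
\[
4\big(\cH(0)-\cH(h)\big)\pm2\big(2\cH(\xi_0)-\cH(\xi_0+h)-\cH(\xi_0-h)\big).
\]
This is positive for small $h$ and one choice of sign. Since $\cK$ is continuous, a mollification of this measure is the required $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $B$ be as in Lemma~\ref{lem:pos}, and write $\cQ_0=\cQ[B]$. For a large number $L$ and a sequence $0<c_n\le1$ with $c_n\to0$ and $\sum c_n^2=\infty$, set
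\[
\beta(x)=\frac23\sum_{n\ge1}c_nB(x/R_n),\qquad R_n=e^{nL/2}.
\]
This function is smooth and even, it tends to zero, and $|\partial_x^k\beta|\lesssim_k\jap x^{-k}$. In particular \eqref{eq:stand} holds. By Cauchy-Schwarz,
\[
\int\varpi|\beta'|^2\ud x\lesssim\sum_nc_n^2\varpi_n,\qquad\varpi_n=\int\frac{\varpi(R_nx)}{\jap{R_nx}}|B'(x)|\ud x\to0 .
\]
Choose consecutive blocks of integers, with lengths tending to infinity, such that $\varpi_n\le2^{-j}$ on the $j$-th block for all $j\ge2$. On each block let $c_n^2$ be the reciprocal of its length. Then $\sum c_n^2=\infty$ and $\sum c_n^2\varpi_n<\infty$. The choice $c_n=n^{-1/2}$ gives the example in Remark~\ref{rem:log}.

We have $\Bt_\tau=\sum_nc_nB_{\tau-nL}$. Thus $b=0$ and
\[
\omega(\tau)=e^{-\eta\tau/2}+\sum_nc_ne^{-\eta|\tau-nL|/2}
\]
form an admissible pair. Let $S(\tau)=\sum_{nL\le\tau}c_n^2$, and expand $Q[\Bt_\sigma]$ bilinearly. The diagonal terms contribute $\cQ_0S(\tau)+O(1)$ to $\int_{\tau_0}^\tau Q[\Bt_\sigma]\ud\sigma$. The other terms contribute at most $Ce^{-\eta L/4}S(\tau)+O(1)$, with $C$ independent of $L$ and of the $c_n$. We fix $L$ so large that
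\begin{equation}\label{eq:Qsum}
\int_{\tau_0}^\tau Q[\Bt_\sigma]\ud\sigma\ge\frac{\cQ_0}2S(\tau)-C .\qquad\text{Moreover,}\quad\int_{\tau_0}^\tau\omega^2\ud\sigma\lesssim S(\tau)+1 .
\end{equation}

Fix a small $M$, depending only on $\beta$. Normalize $(f,g)$ as in Lemma~\ref{lem:nondeg}, and let $\eps$ be sufficiently small. Suppose that \eqref{eq:boot} holds for all $T$. By Lemma~\ref{lem:nondeg}, $a\simeq m^2\gtrsim\eps^2e^{-2\eta\tau}$ for $\tau\ge1/\eps$. The function $H_0(\tau)=\int_0^\infty k_0\Bt_\tau\ud z$ is bounded, and $H_0'=\Phi_0[\Bt_\tau]$. Proposition~\ref{prop:amp} with $p=0$ gives
\[
\Big(\frac1a+H_0\Big)'=-aQ[\Bt_\tau]+O(a^2\omega^2+rm^{-3}).
\]
Therefore
\[
\frac{\mathrm d}{\mathrm d\tau}\Big(\frac1a+H_0\Big)^2=-2Q[\Bt_\tau]+O(M^2\omega^2+rm^{-5}).
\]
The function $rm^{-5}$ is integrable, since $5\eta<\delta$. By \eqref{eq:Qsum},
\[
0\le\Big(\frac1{a(\tau)}+H_0(\tau)\Big)^2\le C_\eps-(\cQ_0-CM^2)S(\tau).
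\]
The right-hand side tends to $-\infty$, which is a contradiction.

So there is a first time $T>e^{1/\eps}$ with $\cN(T)=M$. Since $\eps_1\ll M$, Corollary~\ref{cor:N} provides a time $100\le t\le T$ at which $|A|\gtrsim M$. As $z$ runs through $[0,4]$, we have $|s|\le\frac12$, and $\rho$ decreases by at least $8$. Hence $e^{-i\rho}A$ is real at some such point. There \eqref{eq:alpha} and \eqref{eq:env} give
\[
t^{1/2}|u|\ge2|A|-C\eps_1\gtrsim M .
\]
Since $M$ depends only on $\beta$, the theorem follows.
\end{proof}

\end{document}
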